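\documentclass[reqno,oneside,11pt]{amsart}

\usepackage{fullpage}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\setstretch{1.2}

\title{A smaller exponent in the Ramsey bound for generalized Schur equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_m(r)$ be the least $N$ such that every $r$-coloring of $[N]$ has a monochromatic solution to
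\[
x_1+\dots+x_{m+1}=y_1+\dots+y_m.
\]
For fixed $m$, the best known upper bounds have the form $r^{r/m+o(r)}$. We lower the exponent $1/m$ for every $m\ge 11$, proving that $S_m(r)\le r^{r/\gamma_m+o(r)}$ for an explicit $\gamma_m>m$ with $\gamma_m\ge \frac32m-3\sqrt m$. The same bound holds for the $r$-color Ramsey number of the cycle $C_{2m+1}$, which confirms a conjecture of Li for $m\ge 11$.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Schur~\cite{Schur} says that if $N>er!$ and the set $[N]=\{1,\dots,N\}$ is colored with $r$ colors, then some color class contains a solution to $x+y=z$. We call such a solution {\it monochromatic}; here and below, the variables need not take distinct values. Cwalina and Schoen~\cite{CS17} investigated how much smaller $N$ can be taken for the longer equations
\begin{equation}
\label{eq:schur}
x_1+\dots+x_{m+1}=y_1+\dots+y_m.
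\end{equation}
For $m,r\in\N$, write $S_m(r)$ for the smallest $N$ such that no $r$-coloring of $[N]$ avoids monochromatic solutions to~\eqref{eq:schur}.

Cwalina and Schoen proved that $S_2(r)=o(r!)$, and Ko\'sciuszko~\cite{K25} obtained $S_2(r)\le 3^r\sqrt{(r+1)!}$. Building on work of Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om~\cite{ACJMR} on odd cycles, Miyazaki, Mulrenin, Pohoata, and Zheng~\cite{MMPZ} then showed that
\[
2^r\le S_m(r)\le (2m+1)^r(r!)^{1/m}+1
\]
for all $m$ and $r$. Most recently, Hegde, Lott, Petridis, and Ponagandla~\cite{HLPP} reduced the exponential factor, proving in particular that $S_m(r)\le \prod_{d=1}^r(1+2d^{1/m})\le 3^r(r!)^{1/m}$. For fixed $m$, both of the last two upper bounds are $r^{r/m+o(r)}$.

Our main result shows that $1/m$ is not the correct exponent once $m\ge 11$. Define
\begin{equation}
\label{eq:gamma}
\gamma_m\coloneqq \max_{2\le j\le k\le m}\ \min\Bigl\{m+k+2-2j,\ \frac{j}{j+1}(2m-j-k)\Bigr\},
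\end{equation}
where $j$ and $k$ range over integers.

\begin{theorem}
\label{thm:main}
Fix $m\ge 11$. Then $\gamma_m\ge\max\{m+\frac13,\ \frac32m-3\sqrt m\}$, and as $r\to\infty$,
\[
S_m(r)\le r^{r/\gamma_m+o(r)}.
\]
\end{theorem}

Thus, for large $m$, the earlier bounds are raised to a power close to $2/3$. As in~\cite{MMPZ}, the improvement passes to other equations. Let $S_{a,b}(r)$ be defined like $S_m(r)$, but for the equation $x_1+\dots+x_a=y_1+\dots+y_b$.

\begin{corollary}
\label{cor:ab}
Fix positive integers $a>b$, and suppose that $m\coloneqq\lfloor b/(a-b)\rfloor\ge 11$. Then $S_{a,b}(r)\le r^{r/\gamma_m+o(r)}$.
\end{corollary}

Our argument is graph-theoretic, and it also applies to the $r$-color Ramsey number $R_r(C_{2m+1})$. Axenovich et al.~\cite{ACJMR} proved that $R_r(C_{2m+1})\le(4m-2)^rr^{r/m}+1$. This was improved by factors exponential in $r$ in~\cite{MMPZ} and by Huang, Yang, and Chen~\cite{HYC}. Li~\cite{Li} conjectured that $R_r(C_{2m+1})=o((r!)^{1/m})$; see also the discussion in~\cite{HYC}. Our second result proves this, with a smaller exponent, for $m\ge 11$.

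\begin{theorem}
\label{thm:cycles}
Fix $m\ge 11$. Then $R_r(C_{2m+1})\le r^{r/\gamma_m+o(r)}$ as $r\to\infty$.
\end{theorem}

The proofs in~\cite{ACJMR,HLPP,HYC,MMPZ} find a set which is independent in some color and expands by a factor of at most about $K=r^{1/m}$, and then delete its neighborhood. This costs a factor of $K$ for each color. We add a second way to dispose of a color: its edges stay in the graph, but a suitable kernel gives them very little weight. This costs only about $\sqrt K$, a saving familiar from the theta function of Lov\'asz~\cite{Lovasz}, which Janzer and Yip~\cite{JY} applied to monochromatic odd cycles. The difficulty is that the weighted graph which remains is very sparse, so it is no longer clear that any color has a slowly expanding set. Most of our work goes into showing that, for an extremal choice of all the data, this weighted graph is pseudorandom.

In Section~\ref{sect:graphs} we prove a bound for edge-colorings, Lemma~\ref{lem:main}, and deduce Theorem~\ref{thm:cycles}. Theorem~\ref{thm:main} and Corollary~\ref{cor:ab} follow in Section~\ref{sect:schur}. Section~\ref{sect:quant} discusses the limits of the method.

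\section{Beyond the lemma of Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om}
\label{sect:graphs}

Consider a coloring of the edges of the complete graph on a set $V$ with colors from $[r]$. For $z\in V$ and $i\in[r]$, let $B_i(z,t)$ be the set of vertices at distance at most $t$ from $z$ in the color-$i$ graph. Under the hypothesis of the next lemma, the bound in~\cite[Lemma~2.1]{ACJMR} is $\chi^rr^{r/m}$, and the bound in~\cite[Lemma~2.1]{MMPZ} is $\chi^r(r!)^{1/m}$.

\begin{lemma}
\label{lem:main}
Fix $m\ge 11$ and $\chi\in\N$. Suppose that the edges of $K_N$ are colored with $r$ colors so that, for all $i$ and $z$, the color-$i$ graph induced on $B_i(z,m)$ has chromatic number at most $\chi$. Then $N\le r^{r/\gamma_m+o(r)}$.
\end{lemma}

The proof takes up this section. The choice $(j,k)=(2,3)$ in~\eqref{eq:gamma} gives $\gamma_m\ge m+\frac13$. Fix $j$ and $k$ attaining the maximum in~\eqref{eq:gamma}, and fix a real number $s$ with $m<s<\gamma_m$. Then
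\begin{equation}
\label{eq:constraints}
s<m+k+2-2j\qquad\text{and}\qquad s+\frac sj<2m-j-k.
\end{equation}
In particular, $s/j<m-k-1$. Throughout, $r$ is sufficiently large in terms of $m$, $\chi$, and $s$, and implied constants may depend on these. Put $\ell\coloneqq\ln r$ and
\begin{gather*}
\theta\coloneqq\lceil r^{1/s}\rceil,\qquad H\coloneqq\theta\ell^4,\qquad L\coloneqq\theta\ell^7,\qquad p\coloneqq\theta^{-(m-k-1)},\\
\kappa\coloneqq r^{1/j}\ell,\qquad q\coloneqq\frac{\kappa}{\kappa-1},\qquad c\coloneqq\frac{\ell^2}{\kappa},\qquad \sigma\coloneqq\frac{4p}{c}.
\end{gather*}
We will often use that $p\kappa=o(1)$, and that $x^{1/\kappa}=1+o(1)$ whenever $|\ln x|=O(\ell)$.

The hypothesis of the lemma is inherited by subsets of the vertex set. Since $s$ may be taken arbitrarily close to $\gamma_m$, it is therefore enough to reach a contradiction when
\[
|V|=N=\lceil r(eL)^r\rceil=r^{r/s+o(r)}.
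\]
We fix such a coloring. Balls $B_i(z,t)$ are always taken in the whole of $V$.

\subsection{Configurations and a norm}

A {\it configuration} consists of a set $U\subseteq V$ and the following data for each color $i$. Every vertex of $U$ is declared {\it free}, {\it covered}, or {\it open} for $i$. There is also a finite indexed family of {\it blocks} of color $i$. A block $\beta$ is a pair $(C_\beta,D_\beta)$ of disjoint, possibly empty, subsets of $U$ whose union $S_\beta$ lies in $B_i(z,k+1)$ for some $z\in V$. We say that $\beta$ {\it contains} the vertices of $S_\beta$, and that it {\it joins} each vertex of $C_\beta$ to each vertex of $D_\beta$. For each color $i$, we require the following of the blocks of that color.
\begin{enumerate}[label=(C\arabic*)]
\item A free vertex has no color-$i$ neighbor in $U$ and is contained in no block.
\item A covered vertex lies in exactly one set $C_\beta$, and other vertices lie in none.
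\item No pair of vertices is joined by two blocks, and every color-$i$ edge inside $U$ with a covered endpoint is joined by a block.
\item For every $u\in U$, the number $y_i(u)$ of sets $D_\beta$ containing $u$ is less than $\theta^2$.
\end{enumerate}

A {\it point} over $u\in U$ is a pair $x=(u,\mathcal M)$, where $\mathcal M$ is a set of blocks containing $u$. We say that $x$ {\it carries} the blocks in $\mathcal M$. Let $\Delta(x)$ be the set of colors of the blocks which contain $u$ but are not carried by $x$. For $I\subseteq[r]$, let $u^I$ be the point which carries exactly those blocks containing $u$ whose color is not in $I$. We write $\Omega$ for the set of all points.

For a color $i$, take orthonormal vectors $e_\beta,e'_\beta$ indexed by the blocks of color $i$, and let $J$ be the linear involution which swaps each $e_\beta$ with $e'_\beta$. For a point $x$ over $u$, put
\[
\xi_i(x)\coloneqq\theta^{1/2}\sum_{\beta:\,u\in C_\beta}e_\beta+\theta^{-1/2}\sum_{\beta:\,u\in D_\beta}e'_\beta,
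\]
where both sums are over the blocks of color $i$ carried by $x$. Define
\[
P_i(x,y)\coloneqq\langle\xi_i(x),\xi_i(y)\rangle\qquad\text{and}\qquad A_i(x,y)\coloneqq\langle\xi_i(x),J\xi_i(y)\rangle.
\]
By (C3), $A_i(x,y)$ equals $1$ if $x$ and $y$ carry a common block of color $i$ which joins their vertices, and it equals $0$ otherwise. By (C2) and (C4), we have $0\le P_i\le2\theta$. More precisely, give each block $\beta$ of color $i$ containing $u$ the weight $\theta$ or $1/\theta$, according as $u\in C_\beta$ or $u\in D_\beta$, and normalize these weights to a probability distribution $\omega_{i,u}$. (If there is no such block, put $\omega_{i,u}=0$.) Then every point $x$ over $u$ satisfies
\begin{equation}
\label{eq:omega}
P_i(x,y)\le2\theta\sum_\beta\omega_{i,u}(\beta)\,\one[y\text{ carries }\beta].
\end{equation}

Now let $x_1,\dots,x_4\in\Omega$. When the color $i$ is understood, we abbreviate $P_{ab}=P_i(x_a,x_b)$ and $A_{ab}=A_i(x_a,x_b)$. With $\rho\coloneqq1-r^{-2}$, define
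\begin{equation}
\label{eq:kernel}
f_i(x_1,x_2,x_3,x_4)\coloneqq(1-\rho A_{13})(1-\rho A_{24})+(1+P_{12})(1+P_{34})+(1+P_{14})(1+P_{23})-2.
\end{equation}
This function is invariant under the symmetries of the square $1234$, and $r^{-4}\le f_i\le r$. The first term suppresses joined pairs on the diagonals of the square. The other terms, which are needed for the next lemma, involve only the sides. Put $F\coloneqq\prod_{i=1}^rf_i$, and for nonnegative functions on $\Omega$ define
\[
T(g_1,g_2,g_3,g_4)\coloneqq\sum_{x_1,\dots,x_4\in\Omega}F(x_1,x_2,x_3,x_4)\prod_{a=1}^4g_a(x_a),\qquad\|g\|\coloneqq T(g,g,g,g)^{1/4}.
\]
To {\it forget} a set $\mathcal B$ of blocks is to apply the map $(u,\mathcal M)\mapsto(u,\mathcal M\setminus\mathcal B)$ to a point, or to push a function on $\Omega$ forward along this map.

Part (a) below is a small instance of the chessboard estimate for reflection positive kernels~\cite{FILS}; compare also~\cite{CL}.

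\begin{lemma}
\label{lem:norm}
The following hold for nonnegative functions on $\Omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T(g_1,g_2,g_3,g_4)\le\|g_1\|\|g_2\|\|g_3\|\|g_4\|$.
\item If $g'$ is obtained from $g$ by forgetting a set of blocks, then $\|g'\|\le\|g\|$.
\item $\sum_xg(x)\le\|g\|\le r^{r/4}\sum_xg(x)$.
\end{enumerate}
Moreover, setting $\|g\|\coloneqq\|\,|g|\,\|$ for signed $g$ defines a norm on $\R^\Omega$.
\end{lemma}

\begin{proof}
View $f_i$ as a matrix with rows indexed by $(x_1,x_2)$ and columns indexed by $(x_4,x_3)$, and write
\[
f_i=(1+P_{12})(1+P_{43})+\bigl[P_{14}+P_{23}-\rho A_{13}-\rho A_{24}\bigr]+\bigl[P_{14}P_{23}+\rho^2A_{13}A_{24}\bigr].
\]
The first summand is positive semidefinite of rank one. With $\xi_a=\xi_i(x_a)$, the other two equal
\[
\langle\xi_1\oplus\xi_2,(\mathrm{Id}-\rho J_\oplus)(\xi_4\oplus\xi_3)\rangle\qquad\text{and}\qquad\langle\xi_1\otimes\xi_2,(\mathrm{Id}+\rho^2J_\otimes)(\xi_4\otimes\xi_3)\rangle,
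\]
where $J_\oplus(v\oplus v')=Jv'\oplus Jv$ and $J_\otimes(v\otimes v')=Jv'\otimes Jv$. Both operators are self-adjoint involutions, so these summands are positive semidefinite as well. By the Schur product theorem, so is $F$. The Cauchy--Schwarz inequality now gives
\[
T(g_1,g_2,g_3,g_4)^2\le T(g_1,g_2,g_2,g_1)\,T(g_4,g_3,g_3,g_4).
\]
Rotating the square and using this inequality again, we find that $T(g,g',g',g)=T(g,g,g',g')\le\|g\|^2\|g'\|^2$ for all $g,g'\ge0$. This proves (a).

For (b), a block carried by only one of the four points has no effect on $F$. Hence $\|g'\|^4=T(g,g',g',g')\le\|g\|\|g'\|^3$. Forgetting all blocks gives the lower bound in (c), and the upper bound holds because $F\le r^r$. Finally, expanding $\|g+g'\|^4$ and using (a) gives the triangle inequality for nonnegative functions. Since $F>0$, the quantity $\|g\|$ is increasing in $g\ge0$, and the last assertion follows.
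\end{proof}

\subsection{An extremal configuration}

Define a linear map $\pi\colon\R^\Omega\to\R^U$ by
\[
\pi g(u)\coloneqq\sum_{x\text{ over }u}e^{-|\Delta(x)|/\kappa}g(x).
\]
Call a function $b\colon U\to[0,\infty)$ {\it admissible} if $\sum_ub(u)\,\pi g(u)\le\|g\|$ for all $g\ge0$. The constant function $1$ is admissible by Lemma~\ref{lem:norm}(c). Taking $g$ to be the unit mass at $u^{[r]}$ shows that every admissible $b$ satisfies $b(u)^\kappa\le e^r$.

In the spirit of~\cite{ACJMR}, we give each $u\in U$ a weight $w(u)\coloneqq\prod_{i=1}^rw_i(u)$, where
\[
w_i(u)\coloneqq\begin{cases}L&\text{if $u$ is free for $i$},\\2&\text{if $u$ is covered for $i$},\\1-y_i(u)/\theta^2&\text{if $u$ is open for $i$}.\end{cases}
\]
The {\it value} of a configuration with $n$ blocks, together with an admissible function $b$, is
\[
e^{-n/r^3}\sum_{u\in U}w(u)b(u)^\kappa.
\]
This is at most $e^{-n/r^3}N(eL)^r$. It equals $N$ if $U=V$, there are no blocks, every vertex is open for every color, and $b=1$. So a value of at least $N$ forces $n\le r^5$, and by compactness the maximum value is attained.

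From now on we fix a maximizing configuration and function $b$. After deleting the vertices where $b$ vanishes, we may assume that $b>0$. Let $\mu$ be the probability measure on $U$ proportional to $wb^\kappa$. Since $\sum_uw(u)b(u)^\kappa\ge N$, we have
\begin{equation}
\label{eq:atoms}
\max_u\mu(u)\le\frac{(eL)^r}{N}\le\frac1r\qquad\text{and}\qquad\E_\mu b^{-\kappa}\le L^r.
\end{equation}
For functions on $U$, we write $\|\cdot\|_q$ and $\|\cdot\|_\kappa$ for the norms of $L^q(\mu)$ and $L^\kappa(\mu)$. The next two lemmas use maximality with respect to $b$ and to the configuration, respectively.

\begin{lemma}
\label{lem:lift}
For every $\phi\colon U\to[0,\infty)$ there is $g\ge0$ with $\pi g=\phi\mu/b$ and $\|g\|\le\|\phi\|_q$.
\end{lemma}

\begin{proof}
Choose $g\in\R^\Omega$ of least norm subject to $\pi g=\phi\mu/b$. We may assume that $g\ge0$, since we can replace $g$ by $|g|$ and then scale it down over each vertex. The Hahn--Banach theorem, applied to the quotient norm on $\R^U$, gives $b'\in\R^U$ such that $\sum_ub'(u)\,\pi g'(u)\le\|g'\|$ for all $g'\in\R^\Omega$, with equality for $g'=g$. Changing the sign of $g'$ over the vertices where $b'<0$ shows that $|b'|$ is admissible. By maximality, $\|b'/b\|_\kappa\le1$. H\"older's inequality now gives $\|g\|=\E_\mu[\phi b'/b]\le\|\phi\|_q$.
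\end{proof}

The {\it multiplicity} of a set $Z$ of blocks is the largest number of its blocks having the same color. Let $E_Z(u)$ be the set of colors of the blocks in $Z$ which contain $u$.

\begin{lemma}
\label{lem:balls}
Let $i\in[r]$ and $z\in V$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The vertices of $U\cap B_i(z,j)$ which are not free for $i$ have $\mu$-measure at most $2\theta^{-(m+1-j)}$.
\item The vertices of $U\cap B_i(z,j)$ which are open for $i$ have $\mu$-measure $O(\theta^{-(m+k+2-2j)}+r^{-3})$.
\item Every set $Z$ of blocks of multiplicity at most $\ell^2$ satisfies $\E_\mu(2H^q)^{|E_Z(u)|}\le e^{2p|Z|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we form a new configuration by deleting vertices, changing the status of vertices, removing vertices from blocks, and adding $a$ new blocks. Let $w'$ be the new weight, taken to be zero on deleted vertices, and suppose that $u$ is removed from blocks of at most $d(u)$ colors. We claim that
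\begin{equation}
\label{eq:max}
\E_\mu\bigl[e^{-d(u)}w'(u)/w(u)\bigr]\le e^{a/r^3}.
\end{equation}
Indeed, forgetting the new blocks turns a new point $x$ over $u$ into an old point $x'$, and $|\Delta(x')|$ in the old configuration is at most $d(u)$ plus $|\Delta(x)|$ in the new one. Forgetting does not increase the norm, by Lemma~\ref{lem:norm}(b). Hence $e^{-d/\kappa}b$ is admissible for the new configuration, and \eqref{eq:max} follows from maximality.

For $t\le m$, consider the following random operation $\mathcal R(i,z,t)$. It is the deletion step of~\cite{ACJMR} with a random radius, as in~\cite{LS}. Choose $R\in\{t,\dots,m\}$ with $\PP(R\ge t+a)=\theta^{-a}$ for $0\le a\le m-t$. Independently, choose one of the $\chi$ classes of a proper vertex coloring of the color-$i$ graph on $B_i(z,m)$, uniformly at random. The operation affects only vertices of $U$ which are not yet free for $i$. Those lying in both $B_i(z,R)$ and the chosen class become free for $i$ and leave all blocks of color $i$. All the others in $B_i(z,R+1)$ are deleted. The newly freed vertices have no color-$i$ neighbors left, so the result is a configuration.

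Assign to $u$ the factor $L/(ew_i(u))$ if it is newly freed, $0$ if it is deleted, and $1$ otherwise. Let $Q(u)$ be the expectation of this factor. Then
\begin{equation}
\label{eq:Q}
Q(u)=\frac{L}{e\chi w_i(u)}\ \text{ for non-free }u\in B_i(z,t),\qquad Q(u)\ge1-\theta^{-(m-t)}\ \text{ for all }u.
\end{equation}
To check the inequality, let $u$ be non-free and at distance $d>t$ from $z$, and recall that $w_i(u)\le2$. If $d\le m$, then $Q(u)\ge\theta\,\PP(R\ge d)+\PP(R\le d-2)=1$. If $d>m$, then $u$ is unaffected unless $R=m$.

For $X\subseteq V$, let $\mu_i(X)$ be the sum of $\mu(u)/w_i(u)$ over those $u\in X\cap U$ which are not free for $i$. By \eqref{eq:max} we have $\E_\mu Q\le1$. By \eqref{eq:Q} we have $Q-1\ge\theta/w_i$ on the non-free vertices of $B_i(z,t)$, and $Q-1\ge-\theta^{-(m-t)}$ elsewhere. Therefore
\begin{equation}
\label{eq:ball}
\mu_i(B_i(z,t))\le\theta^{-(m+1-t)}\qquad\text{for }t\le m,
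\end{equation}
which implies (a).

For (b), let $O_t$ be the set of vertices in $U\cap B_i(z,t)$ which are open for $i$, and let $t\le k$. Choose $C\subseteq O_t$ spanning no color-$i$ edge with $\mu_i(C)\ge\mu_i(O_t)/\chi$, and let $D\subseteq O_{t+1}$ be the set of its open color-$i$ neighbors. Add the block $(C,D)$, declare the vertices of $C$ covered, and delete any vertex for which $y_i$ reaches $\theta^2$. Condition (C3) still holds, because no two open vertices were joined before. The factor $w_i$ increases by at least $1$ on $C$ and decreases by $\theta^{-2}$ on $D$. So \eqref{eq:max} gives $1+\mu_i(C)-\theta^{-2}\mu_i(D)\le e^{1/r^3}$, whence
\[
\mu_i(O_t)\le\chi\theta^{-2}\mu_i(O_{t+1})+2\chi r^{-3}.
\]
Applying this for $t=j,\dots,k$, and then \eqref{eq:ball} for $t=k+1$, proves (b), since $\mu(O_j)\le\mu_i(O_j)$.

For (c), do the following independently for each color $i$ occurring in $Z$. Pick a uniformly random block $\beta\in Z$ of color $i$, take $z$ with $S_\beta\subseteq B_i(z,k+1)$, and perform $\mathcal R(i,z,k+1)$. A vertex is deleted if any of these operations deletes it. By \eqref{eq:Q} and (C1), the expected factor which color $i$ assigns to $u$ is always at least $1-p$, and it is at least $L/(2e\chi\ell^2)\ge2H^q$ if $i\in E_Z(u)$. Averaging \eqref{eq:max} over the random choices gives $(1-p)^{|Z|}\,\E_\mu(2H^q)^{|E_Z(u)|}\le1$, and (c) follows.
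\end{proof}

\subsection{Pseudorandomness}

We will evaluate $T$ on functions of two kinds. First, for $\phi\colon U\to[0,\infty)$ and $I\subseteq[r]$, let $\phi^I$ be the function on $\Omega$ which equals $\phi(u)\mu(u)/b(u)$ at $u^I$ for each $u\in U$, and vanishes elsewhere.

Second, a {\it test} is a pair $\z=(Z,\lambda)$, where $Z$ is a set of blocks and $\lambda$ is either the constant function $1$ on $U$ or the function $\sigma^{-1}\one_{S_\beta}$ for some $\beta\in Z$. Its multiplicity is that of $Z$. Put
\[
h_\z(u)\coloneqq e^{-c|Z|}\lambda(u)H^{|E_Z(u)|},
\]
and let $g_\z$ be the function on $\Omega$ which equals $h_\z(u)\mu(u)/b(u)$ at $u^{E_Z(u)}$ for each $u\in U$, and vanishes elsewhere. In words, a vertex contained in a block of $Z$ forgets all blocks of that color and receives a factor $H$ in return.

Every test of multiplicity at most $\ell^2$ satisfies
\begin{equation}
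\label{eq:test}
\|h_\z\|_q\le2^{-|Z|/\kappa}.
\end{equation}
Indeed, if $\lambda=1$, then Lemma~\ref{lem:balls}(c) gives $\|h_\z\|_q\le e^{-(c-2p)|Z|}$. Otherwise it gives
\[
\E_\mu\bigl[\one_{S_\beta}H^{q|E_Z|}\bigr]\le\E_\mu\bigl[(2H^q)^{|E_Z|}-1\bigr]\le2p|Z|e^{2p|Z|},
\]
and since $p^{1/q}\le2p$, we get $\|h_\z\|_q\le c|Z|e^{-(c-2p)|Z|}$. In both cases $\|h_\z\|_q\le e^{-(c/2-2p)|Z|}$, which implies \eqref{eq:test}.

Let $M_n$ be the maximum of $\|g_\z\|$ over all tests of multiplicity at most $n$. The next lemma is the main step of the proof.

\begin{lemma}
\label{lem:key}
Let $\z_2,\z_3,\z_4$ be tests of multiplicity at most $n$, let $I,I'\subseteq[r]$, and let $\phi,\psi\ge0$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T(\phi^I,g_{\z_2},g_{\z_3},g_{\z_4})\le2M_{n+1}^3\|\phi\|_q$,
\item $T(\phi^I,g_{\z_2},\psi^{I'},g_{\z_4})\le2M_{n+2}^2\|\phi\|_q\|\psi\|_q$.
\end{enumerate}
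\end{lemma}

\begin{proof}
We prove (b) first. Let $T^*$ be the maximum of the left-hand side over all $I,I'$, all $\phi,\psi\ge0$ with $\|\phi\|_q=\|\psi\|_q=1$, and all tests $\z_2,\z_4$ each having at most $n+\one[i\in I]+\one[i\in I']$ blocks of color $i$, for every $i$. It suffices to show that $T^*\le2M_{n+2}^2$. Fix a maximizing choice. Let $\PP$ be the probability distribution on quadruples $(x_1,\dots,x_4)$ proportional to the terms of the sum defining $T^*$, and let $u_a$ be the vertex under $x_a$. For each color $i$, the terms of \eqref{eq:kernel} involving the sides at $x_1$ and at $x_3$ add up to
\[
G_i\coloneqq P_{12}(1+P_{34})+P_{14}(1+P_{23})\qquad\text{and}\qquad G_i'\coloneqq P_{34}(1+P_{12})+P_{23}(1+P_{14}),
\]
respectively. Both lie between $0$ and $f_i$.

\medskip
\noindent\textit{Step 1: with probability at least $1-r^{-2}$, the vertex $u_1$ satisfies}
\begin{equation}
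\label{eq:rare}
\E[G_i/f_i\mid u_1]\le\frac{36}{\kappa\ell^2}\qquad\text{for all }i\in[r].
\end{equation}
Define
\[
\tau(u)\coloneqq\frac1{b(u)}\sum_{x_2,x_3,x_4}F(u^I,x_2,x_3,x_4)\,g_{\z_2}(x_2)\,\psi^{I'}(x_3)\,g_{\z_4}(x_4).
\]
Then $\tau>0$ and $T^*=\E_\mu[\phi\tau]$. As $\phi$ is optimal, equality holds in H\"older's inequality, so
\[
T^*=\|\tau\|_\kappa\qquad\text{and}\qquad\PP(u_1=u)=\mu(u)\tau(u)^\kappa/\|\tau\|_\kappa^\kappa.
\]
For a block $\beta$ of color $i\notin I$, define $\tau_\beta$ in the same way as $\tau$ after adding $i$ to $I$ and adding $\beta$ to the block sets of both $\z_2$ and $\z_4$. This is an allowed choice in the definition of $T^*$. Hence $\|\tau_\beta\|_\kappa\le\|\tau\|_\kappa$, that is, $\E[(\tau_\beta(u_1)/\tau(u_1))^\kappa]\le1$. There are at most $r^5$ blocks. So by Markov's inequality, outside an event of probability at most $r^5e^{-c\kappa}\le r^{-2}$, we have
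\begin{equation}
\label{eq:good}
\tau_\beta(u_1)\le e^c\tau(u_1)\qquad\text{for all blocks $\beta$ with color outside $I$}.
\end{equation}

Fix $u_1$ satisfying \eqref{eq:good}, and fix a color $i$. We may assume that $i\notin I$ and that some block of color $i$ contains $u_1$, since otherwise $G_i=0$. Let $f^\circ$ be the value of $f_i$ after $x_1$ forgets all blocks of color $i$, so that
\[
f_i-G_i\le f^\circ\le1+P_{23}+P_{34}.
\]
Given a block $\beta$ of color $i$, let $a_2,a_4\in\{0,1\}$ indicate whether $x_2$ and $x_4$ carry $\beta$. Passing from $\tau$ to $\tau_\beta$ multiplies the term indexed by $(u_2,u_3,u_4)$ by at least $e^{-2c}f^\beta/f_i$, where
\[
f^\beta\coloneqq\begin{cases}f^\circ&\text{if }(a_2,a_4)=(0,0),\\H(1+P_{34})&\text{if }(a_2,a_4)=(1,0),\\H(1+P_{23})&\text{if }(a_2,a_4)=(0,1),\\H^2&\text{if }(a_2,a_4)=(1,1).\end{cases}
\]
Since $P_i\le2\theta$ and $H=\theta\ell^4$, in all four cases
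\[
f^\beta\ge f^\circ+\frac H4\bigl(a_2(1+P_{34})+a_4(1+P_{23})\bigr).
\]
Averaging over $\beta$ and using \eqref{eq:omega}, we obtain
\[
\sum_\beta\omega_{i,u_1}(\beta)f^\beta\ge f^\circ+\frac{H}{8\theta}G_i\ge f_i+\frac{\ell^4}9G_i.
\]
Together with \eqref{eq:good}, this gives $1+\frac19\ell^4\,\E[G_i/f_i\mid u_1]\le e^{3c}\le1+4c$, which is \eqref{eq:rare}. By symmetry, the same conclusion holds for $u_3$ and the $G_i'$.

\medskip
\noindent\textit{Step 2: replacing $\phi^I$ and $\psi^{I'}$ by functions of norm at most $1$.}
By Lemma~\ref{lem:lift}, there are $g_1,g_3\ge0$ of norm at most $1$ with $\pi g_1=\phi\mu/b$ and $\pi g_3=\psi\mu/b$. Obtain $g_1'$ and $g_3'$ from them by forgetting the blocks with colors in $I$ and in $I'$, respectively. Lemma~\ref{lem:norm} gives
\begin{equation}
\label{eq:upper}
T(g_1',g_{\z_2},g_3',g_{\z_4})\le M_{n+2}^2.
\end{equation}

Given $(x_1,\dots,x_4)$, choose independently for $a\in\{1,3\}$ a point $y_a$ over $u_a$, where $y$ is chosen with probability $e^{-|\Delta(y)|/\kappa}g_a(y)/\pi g_a(u_a)$. Write $\Delta_a=\Delta(y_a)$. Let $x_1'$ and $x_3'$ be obtained from $y_1$ and $y_3$ by forgetting the blocks with colors in $I$ and in $I'$, respectively, and put $f_i'=f_i(x_1',x_2,x_3',x_4)$. By construction,
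\begin{equation}
\label{eq:change}
T(g_1',g_{\z_2},g_3',g_{\z_4})=T^*\cdot\E\Bigl[e^{(|\Delta_1|+|\Delta_3|)/\kappa}\prod_{i=1}^r\frac{f_i'}{f_i}\Bigr].
\end{equation}
The point $x_a'$ arises from $x_a$ by forgetting some blocks whose colors lie in $\Delta_a$. This cannot decrease the first term of \eqref{eq:kernel}. Hence $f_i'\ge(1-\varepsilon_i)f_i$, where
\[
\varepsilon_i\coloneqq\bigl(G_i\one[i\in\Delta_1]+G_i'\one[i\in\Delta_3]\bigr)/f_i.
\]
We also have $f_i/f_i'\le r^5$. Using the first bound if $\varepsilon_i\le\frac12$ and the second otherwise, we see that $\ln(f_i/f_i')\le10\ell\varepsilon_i$. Given $u_a$, the set $\Delta_a$ is independent of $(x_1,\dots,x_4)$. So Step~1 yields
\[
\E\sum_{i=1}^r\ln\frac{f_i}{f_i'}\le\frac{360}{\kappa\ell}\,\E\bigl[|\Delta_1|+|\Delta_3|\bigr]+\frac{20\ell}{r}\le\frac1\kappa\,\E\bigl[|\Delta_1|+|\Delta_3|\bigr]+\ln2.
\]
By Jensen's inequality, the expectation in \eqref{eq:change} is at least $\frac12$. Comparing with \eqref{eq:upper} proves (b).

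\medskip
For (a), maximize instead over $I$, over $\phi$ with $\|\phi\|_q=1$, and over tests $\z_2,\z_3,\z_4$ each having at most $n+\one[i\in I]$ blocks of color $i$. Step~1 for $u_1$ did not use the form of the third argument, so it applies with $g_{\z_3}$ in place of $\psi^{I'}$. In Step~2 we replace only the first argument, taking $x_3'=x_3$ and $\Delta_3=\emptyset$. The bound in \eqref{eq:upper} becomes $M_{n+1}^3$, and the rest is unchanged.
\end{proof}

Part (a) can be fed back into itself to bound the norms of tests.

\begin{lemma}
\label{lem:M}
We have $M_3\le3$.
\end{lemma}

\begin{proof}
Let $n_0=\lfloor\ell^2\rfloor$, and let $\z=(Z,\lambda)$ be a test of multiplicity at most $n\le n_0$. Write $g_\z=\sum_I(\phi_I)^I$, where $\phi_I\coloneqq h_\z\one[E_Z=I]$. At most $2^{|Z|}$ of the $\phi_I$ are nonzero, and they have disjoint supports. By H\"older's inequality and \eqref{eq:test},
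\[
\sum_I\|\phi_I\|_q\le2^{|Z|/\kappa}\|h_\z\|_q\le1.
\]
So Lemma~\ref{lem:key}(a) gives $\|g_\z\|^4=\sum_IT((\phi_I)^I,g_\z,g_\z,g_\z)\le2M_{n+1}^3$. In other words,
\[
M_n/2\le(M_{n+1}/2)^{3/4}\qquad\text{for }n\le n_0.
\]
On the other hand, Lemma~\ref{lem:norm}(c), \eqref{eq:atoms}, and \eqref{eq:test} give $\|g_\z\|\le r^{r/4}\|h_\z\|_q\|1/b\|_\kappa\le r^r$, so $M_{n_0}\le r^r$. Therefore $\ln(M_3/2)\le(3/4)^{n_0-3}r\ell=o(1)$.
\end{proof}

Let $g_0$ be the function associated with the test $(\emptyset,1)$; it equals $\mu(u)/b(u)$ at each point $u^\emptyset$. Define a symmetric measure $\nu$ on $U\times U$ by
\[
\nu(X\times Y)\coloneqq T\bigl((\one_X)^\emptyset,g_0,(\one_Y)^\emptyset,g_0\bigr).
\]
This is the weighted graph mentioned in the introduction. Let $\mathcal J_i\subseteq U\times U$ be the symmetric set of pairs joined by a block of color $i$.

\begin{lemma}
\label{lem:nu}
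We have $\nu(U\times U)\ge1$. Moreover, for all $X,Y\subseteq U$ and $i\in[r]$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu(X\times Y)\le18\,(\mu(X)\mu(Y))^{1/q}$,
\item $\nu((X\times Y)\cap\mathcal J_i)\le(\sigma+18r^{-2})\,(\mu(X)\mu(Y))^{1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b$ is admissible, $\|g_0\|\ge\sum_ub(u)\,\pi g_0(u)=1$, and so $\nu(U\times U)=\|g_0\|^4\ge1$. Part (a) follows from Lemmas~\ref{lem:key}(b) and~\ref{lem:M}.

For (b), suppose that $x_a=u_a^\emptyset$ for all $a$ and that $(u_1,u_3)\in\mathcal J_i$. Then $A_{13}=1$, and so
\[
f_i\le r^{-2}f_i(u_1^{\{i\}},x_2,x_3,x_4)+G_i+G_i'.
\]
We substitute this bound for the factor $f_i$ of $F$, and then sum over all $(u_1,u_3)\in X\times Y$. By Lemmas~\ref{lem:key}(b) and~\ref{lem:M}, the first term contributes
\[
r^{-2}\,T\bigl((\one_X)^{\{i\}},g_0,(\one_Y)^\emptyset,g_0\bigr)\le18r^{-2}(\mu(X)\mu(Y))^{1/q}.
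\]
The sum $G_i+G_i'$ consists of four terms, which are permuted by the symmetries of the square preserving the diagonal $13$. So it suffices to show that $P_{12}(1+P_{34})$ contributes $o(\sigma)(\mu(X)\mu(Y))^{1/q}$. By \eqref{eq:omega},
\[
P_{12}(1+P_{34})\le2\theta\sum_\beta\omega_{i,u_1}(\beta)\,\one_{S_\beta}(u_2)\,f_i(u_1^{\{i\}},u_2^{\{i\}},x_3,x_4),
\]
where $\beta$ runs over the blocks of color $i$. Put $\phi_\beta(u)=\one_X(u)\omega_{i,u}(\beta)$ and $\z_\beta=(\{\beta\},\sigma^{-1}\one_{S_\beta})$. The contribution in question is then at most
\[
\frac{2\theta e^c\sigma}{H}\sum_\beta T\bigl((\phi_\beta)^{\{i\}},g_{\z_\beta},(\one_Y)^\emptyset,g_0\bigr)\le\frac{36e^c\sigma}{\ell^4}\,\mu(Y)^{1/q}\sum_\beta\|\phi_\beta\|_q.
\]
Since $\sum_\beta\phi_\beta^q\le\one_X$ and there are at most $r^5$ blocks, H\"older's inequality bounds the last sum by $r^{5/\kappa}\mu(X)^{1/q}\le2\mu(X)^{1/q}$, as required.
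\end{proof}

\subsection{Completing the proof}

We now apply the pigeonhole principle to $\nu$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:nu}(a) and \eqref{eq:atoms}, the diagonal of $U\times U$ has $\nu$-measure at most $18\sum_u\mu(u)^{2/q}=o(1)$. The vertices with $\mu(u)<N^{-2}$ have total $\mu$-measure at most $1/N$, so the pairs containing one of them also have $\nu$-measure $o(1)$. We discard all these pairs.

Each remaining pair is an edge of some color $i$. By (C1) and (C3), either both of its endpoints are open for $i$, or it belongs to $\mathcal J_i$. This divides the remaining pairs into $2r$ graphs. One of them, say $\Gamma$, has $\nu$-measure at least $1/(3r)$. Let $i$ be its color. Put $\eta=18$ if the endpoints of its edges are open for $i$, and $\eta=\sigma+18r^{-2}$ if $\Gamma\subseteq\mathcal J_i$.

Repeatedly remove from $\Gamma$ any vertex $u$ for which the sum of $\nu(u,v)$ over its current neighbors $v$ is less than $\mu(u)/(7r)$. This removes measure at most $2/(7r)<1/(3r)$ in total, so a nonempty graph $\Gamma'$ remains. Choose a vertex $z$ of $\Gamma'$, let $X_0=\{z\}$, and let $X_{t+1}$ be the set of vertices with a $\Gamma'$-neighbor in $X_t$. Lemma~\ref{lem:nu} gives
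\[
\frac{\mu(X_t)}{7r}\le\nu\bigl((X_t\times X_{t+1})\cap\Gamma'\bigr)\le\eta\,(\mu(X_t)\mu(X_{t+1}))^{1/q},
\]
and hence $\mu(X_{t+1})\ge\mu(X_t)^{q-1}(7\eta r)^{-q}$. Now $\mu(X_0)\ge N^{-2}$ and $\ln N=O(r\ell)$, while $(q-1)^j=O(1/(r\ell^2))$ and $|\ln(\eta r)|=O(\ell)$. Iterating $j$ times, we conclude that
\begin{equation}
\label{eq:big}
\eta\,\mu(X_j)\ge\frac{1-o(1)}{7r}.
\end{equation}
Note that $X_j\subseteq B_i(z,j)$, and that no vertex of $X_j$ is free for $i$.

\medskip
\noindent\textit{Case 1: the vertices of $\Gamma'$ are open for $i$.}
Lemma~\ref{lem:balls}(b) and the first inequality in \eqref{eq:constraints} give
\[
\eta\,\mu(X_j)=O\bigl(r^{-(m+k+2-2j)/s}+r^{-3}\bigr)=o(1/r).
\]

\noindent\textit{Case 2: $\Gamma'\subseteq\mathcal J_i$.}
Since $\sigma\le p\kappa$, Lemma~\ref{lem:balls}(a) and the second inequality in \eqref{eq:constraints} give
\[
\eta\,\mu(X_j)\le2p\kappa\,\theta^{-(m+1-j)}+18r^{-2}\le2\ell\,r^{1/j-(2m-j-k)/s}+18r^{-2}=o(1/r).
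\]
In both cases we contradict \eqref{eq:big}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We argue as in~\cite{ACJMR}. Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} showed that in a graph with no $C_{2m+1}$, the vertices at distance exactly $t$ from a given vertex induce a graph of chromatic number at most $2m-1$, for each $1\le t\le m$. Using one palette for even $t$ and another for odd $t$, we see that an edge-coloring with no monochromatic $C_{2m+1}$ satisfies the hypothesis of Lemma~\ref{lem:main} with $\chi=4m-2$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ab}}
\label{sect:schur}

The passage from integers to graphs is due to Miyazaki et al.~\cite[Section~3]{MMPZ}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an $r$-coloring of $[N]$ without monochromatic solutions to \eqref{eq:schur}, and give each edge $uv$ of the complete graph on $[N]$ the color of $|u-v|$. Fix $i$ and $z$. For each $x\in B_i(z,m)$, choose a color-$i$ path of length at most $m$ from $z$ to $x$. Suppose that it has $\alpha(x)$ increasing steps and $\delta(x)$ decreasing steps, and label $x$ by $\alpha(x)-\delta(x)\in\{-m,\dots,m\}$.

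We claim that this labeling is a proper coloring of the color-$i$ graph on $B_i(z,m)$. Otherwise there are $x>y$ with the same label such that $x-y$ has color $i$. Put $n\coloneqq\alpha(x)+\delta(y)=\alpha(y)+\delta(x)$. The two paths have total length $2n$, so $n\le m$. Comparing them, we find that $x-y$, plus the sizes of the decreasing steps towards $x$ and the increasing steps towards $y$, equals the sum of the sizes of the other steps. This is an identity between $n+1$ and $n$ integers of color $i$. Adding $m-n$ copies of $x-y$ to both sides gives a monochromatic solution to \eqref{eq:schur}, a contradiction. Hence Lemma~\ref{lem:main} applies with $\chi=2m+1$, and $N\le r^{r/\gamma_m+o(r)}$.

We have already seen that $\gamma_m\ge m+\frac13$. For the other estimate, take $j=\lceil\sqrt m\rceil$ and $k=\lfloor m/2\rfloor$ in \eqref{eq:gamma}. The first term of the minimum is at least $\frac32m-2\sqrt m-\frac12$. The second is at least
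\[
\frac32m-j-\frac{3m}{2(j+1)}\ge\frac32m-\frac52\sqrt m-1.
\]
Both are at least $\frac32m-3\sqrt m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ab}]
We use the padding argument of~\cite{K25,MMPZ}. Let $d=a-b$. Given a monochromatic solution to \eqref{eq:schur}, repeat every term $d$ times, and then add $b-dm\ge0$ copies of $x_1$ to both sides. The result is a monochromatic identity with $a$ terms on the left and $b$ on the right. Thus $S_{a,b}(r)\le S_m(r)$, and the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Limits of the method}
\label{sect:quant}

For $m\le10$, no $s>m$ satisfies \eqref{eq:constraints}, and we obtain no improvement on~\cite{HLPP} or~\cite{HYC}. For larger $m$, adding the two inequalities in \eqref{eq:constraints} shows that $\gamma_m<\frac32m$.

The first inequality expresses the square-root saving: the bound on the open part of a ball improves by a factor of $\theta^2$, rather than $\theta$, at each radius from $k$ down to $j$. The second is needed because the kernel \eqref{eq:kernel} suppresses joined pairs only by a factor of about $\sigma$. If it could be replaced by the weaker condition $s/j<m-k-1$, which is all that the proof uses outside Case~2, then one could take $s=2m-O(\sqrt m)$. We have not been able to do this.

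The main question remains whether $S_m(r)$ grows only exponentially in $r$ for some fixed $m$. We do not even know whether $S_m(r)=r^{o(r)}$. Steiner~\cite{Steiner} has constructed $r$-edge-colorings of complete graphs of superexponential order with no monochromatic odd cycle of length at most $2m+1$. So the bound in Lemma~\ref{lem:main} cannot be made exponential, and an exponential bound for $S_m(r)$ would have to use more about the integers than we do in Section~\ref{sect:schur}.

\end{document}
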